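\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\cA}{\mathscr{A}}\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cG}{\mathcal{G}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\CC}{\mathbb{C}}
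\newcommand{\KM}{\KK(\cM_{\cB})}
\newcommand{\z}{^{(0)}}\newcommand{\inv}{^{-1}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cst}{\mathrm{C}^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\lip}[2]{{}_{\cA}\langle #1\mid #2\rangle}
\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\DeclareMathOperator{\cspan}{\overline{span}}
\newcommand{\fix}[1]{\medskip\noindent$\blacktriangleright$\kern12pt\textbf{#1},}

\title[The imprimitivity Fell bundle of an arbitrary action]
{The imprimitivity Fell bundle for arbitrary actions of topological groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
Duwenig showed that a fibrewise full Hilbert bundle $\cM$ over a saturated Fell
bundle $\cB$ can be completed in exactly one way to a Fell bundle equivalence,
provided that its base is a free and proper space for a locally compact Hausdorff
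groupoid $\cH$ with open source map. We prove existence and uniqueness of this
\emph{imprimitivity Fell bundle} without saturation, fullness, local compactness
or separation axioms, and we determine when it is saturated. We then remove
freeness and properness: for an arbitrary action, the imprimitivity Fell bundle
exists uniquely as an $\cH$-equivariant bundle. Two hypotheses remain, and both
are needed. A locally compact Hausdorff groupoid satisfies the theorem if and only
if its source map is open, and continuity of the inner product does not follow
from the other axioms, which answers a question of Duwenig. As applications, we
obtain one-sided linking bundles and show that equivalence of Fell bundles is
transitive over all topological groupoids with open source map.
\end{abstract}

\maketitle

\section{Introduction}

Let a topological groupoid $\cH$ act continuously on the right of a space $X$,
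along a continuous anchor map $\sigma\colon X\to\cH\z$, and let
$\rho\colon X\to X/\cH$ be the orbit map. The set
\[
 \cR\coloneqq\{(x,y)\in X\times X:\sigma(x)=\sigma(y)\}
\]
is a topological groupoid with unit space $X$ and product $(x,y)(y,z)=(x,z)$, and
$\cH$ acts on it diagonally. We call $\cH$ \emph{open} if its source map is open.
We call $X$ \emph{principal} if the action is free and the element
$\tau(x,y)\in\cH$ defined by
\[
 x\,\tau(x,y)=y\qquad\text{for }\rho(x)=\rho(y)
\]
depends continuously on $(x,y)$. Free and proper actions in the locally compact
Hausdorff setting have this property, but the orbit space of a principal space
need not be Hausdorff. For principal $X$, the quotient
$\cG\coloneqq X\times_{\cH}X\op\coloneqq\cR/\cH$ is the \emph{imprimitivity
groupoid}. Its unit space is $X/\cH$, the class $[x,y]$ has range $\rho(x)$ and
source $\rho(y)$, and its operations and its left action on $X$ are
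\begin{equation}\label{eq:G}
 [x,y][y',z]=[x\,\tau(y,y'),z],\qquad [x,y]\inv=[y,x],\qquad
 [x,y]\,y'=x\,\tau(y,y').
\end{equation}
An \emph{equivalence} of two open groupoids is a space with commuting principal
left and right actions such that each anchor map is an open surjection whose
fibres are the orbits of the other action. The following is standard; see
\cite[Lemma 2.45, Proposition 2.47]{Wil} for the locally compact case and
\cite{MZ} for a general treatment.

\begin{lemma}[motivation]\label{lem:gpd}
If $\cH$ is open and $X$ is principal, then $\rho$ and $\cR\to\cG$ are open, $\cG$
is a topological groupoid, and $X$ is a principal left $\cG$-space. If also
$\sigma$ is an open surjection, then $\cG$ is open and $X$ is a
$(\cG,\cH)$-equivalence. Whenever $X$ is a $(\cG',\cH)$-equivalence,
$[gy,y]\mapsto g$ is an isomorphism $\cG\to\cG'$.
\end{lemma}

\begin{proof}
Orbit maps of an open groupoid are open. Continuity can therefore be tested on
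$\cR$, where it is visible in \eqref{eq:G}. The only element of $\cG$ that moves
$y$ to $x$ is $[x,y]$, so the left action is principal and its orbits are the
fibres of $\sigma$. If $\sigma$ is open, then so is $(x,y)\mapsto\rho(y)$, and
hence $\cG$ is open. Finally, $(g,y)\mapsto(gy,y)$ identifies
$\cG'\times_{\cG'{}\z}X$ with $\cR$, and the projection onto $\cG'$ is an open
surjection whose fibres are the $\cH$-orbits.
\end{proof}

The $\cst$-algebraic counterpart says that a full Hilbert module $\mathbf{X}$ over
$A$ implements a Morita equivalence between $A$ and exactly one $\cst$-algebra,
namely $\KK(\mathbf{X})$ \cite[Proposition 3.8]{RW}. Duwenig joined the two
statements. Her \emph{demi-equivalences} are Banach bundles over $X$ with a right
action of a Fell bundle $\cB$ and a $\cB$-valued inner product, for which every
single fibre is a full Hilbert module.

\begin{theorem}[motivation; {\cite[Theorem 1.6]{Duw}}]\label{thm:Duw}
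Let $\cH$ be an open locally compact Hausdorff groupoid acting freely and properly
on a locally compact Hausdorff space $X$, with $\sigma$ an open surjection. For
every demi-equivalence $\cM$ over $X$ with coefficients in a saturated Fell bundle
$\cB$, there is, up to canonical isomorphism, exactly one saturated Fell bundle
over $\cG$ that is equivalent to $\cB$ via $\cM$.
\end{theorem}

Saturation excludes the Fell bundles of genuinely partial actions, and the
topological hypotheses exclude many groupoids of germs and holonomy groupoids. Our
aim is to find out which hypotheses are really needed. We work with \emph{Hilbert
$\cB$-bundles} (Definition~\ref{def:HB}), of which no fullness is required. An
\emph{imprimitivity Fell bundle} of such a bundle $\cM$ is a Fell bundle $\cA$
over $\cG$ for which $\cM$ is a full left Hilbert $\cA$-bundle with
$\lip{m}{n}\,k=m\ip{n}{k}$ (Definition~\ref{def:imp}). Here `full' means that the
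inner products from all fibres \emph{together} span a dense subspace.

\begin{theorem}\label{thm:principal}
Let $\cH$ be any open topological groupoid, $\cB$ any Fell bundle over $\cH$, and
$\cM$ any Hilbert $\cB$-bundle over a principal $\cH$-space $X$.
\begin{enumerate}
\item $\cM$ has an imprimitivity Fell bundle $\KM$.
\item If $\cA$ is another one, then $\kb{m}{n}\mapsto\lip{m}{n}$ determines an
isomorphism $\KM\to\cA$.
\item If $\cM$ is full and $\sigma$ is an open surjection, then $\KM$ is
equivalent to $\cB$ via $\cM$.
\item If $\cM$ is full, then $\KM$ is saturated if and only if every fibre of
$\cM$ is full.
\end{enumerate}
\end{theorem}

For an action that is not free, $\cR/\cH$ does not inherit a groupoid structure
in general; this already fails for the symmetric group acting on three points. The
theorem survives if we keep the diagonal action on $\cR$ instead of dividing by it
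(Definition~\ref{def:equivariant}).

\begin{theorem}\label{thm:general}
Let $\cB$ be a Fell bundle over a topological groupoid $\cH$, and assume that
$\cH$ is open or that $\cB$ is saturated. Then every Hilbert $\cB$-bundle $\cM$
over an arbitrary $\cH$-space $X$ has an equivariant imprimitivity Fell bundle
$(\cA,\alpha)$ over $\cR$. It is unique up to a unique equivariant isomorphism
that preserves the left inner product. If $\cH$ is open, $\sigma$ is an open
surjection and $\cM$ is full, then $\cA\rtimes_\alpha\cH$ is equivalent to $\cB$.
\end{theorem}

What is left of the hypotheses of Theorem~\ref{thm:Duw} is openness of $\cH$ and
the continuity of the inner product that is part of the definition. Whether the
latter is automatic was raised in \cite[Remark 2.3]{Duw}.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item A locally compact Hausdorff groupoid $\cH$ is open if and only if the
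existence and uniqueness statement of Theorem~\ref{thm:general} holds for all
$\cB$, $X$ and $\cM$. If $\cH$ is not open, uniqueness fails for some principal
$X$, and it does so in Theorem~\ref{thm:principal} as well.
\item If $\cH$ is not open, an imprimitivity Fell bundle can fail to exist even
though all other hypotheses of Theorem~\ref{thm:Duw} hold and $\cG$ is the space
$[0,1]$.
\item Let $\cH$ be open and let $X$ be principal with closed orbits. Continuity of
the inner product follows from continuity of the action and the remaining axioms,
for all $\cB$ and $\cM$, if and only if $X/\cH$ is discrete. Otherwise there is an
example with no imprimitivity Fell bundle.
\end{enumerate}
\end{theorem}

Apart from \cite{Duw}, the closest earlier result is due to Abadie and Ferraro
\cite[Theorem 3.9, Corollaries 3.10 and 3.11]{AF}. They prove
Theorem~\ref{thm:principal}(1)--(3) for full Hilbert bundles when $X=\cH$ is a
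locally compact Hausdorff group. We take from them the notions of fullness and
equivalence (called \emph{weak} equivalence in \cite{ABF}), and the idea of
realizing the fibres as operators that shift the base point. Unsaturated Fell
bundles over locally compact Hausdorff groupoids are studied systematically in
\cite{BHM}. For $X=\cH\z$, Theorem~\ref{thm:general} produces an action of $\cH$
on a bundle of $\cst$-algebras. This is the mechanism behind the stabilization
theorems for saturated bundles \cite{Kum,IKSW}, and for groups it is akin to
Ferraro's construction of enveloping actions \cite{Fer}.

The difficulty lies in the topology. Without saturation, the fibre of $\KM$ over
$g$ has to be assembled from all representatives $(x,y)$ of $g$. Over a group,
each fixed $y$ still gives global sections. In general $\rho$ has no local
sections, and outside the locally compact world we cannot count on sections of
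$\cM$ either. We replace sections by families that are parametrized by an open map
(Lemma~\ref{lem:topology}), and we obtain the required semicontinuity from a
spectral radius formula (Proposition~\ref{prop:norm}). Our results concern the
bundles themselves; section $\cst$-algebras are not defined in this generality and
are not discussed.

\medskip

Section~\ref{sec:HB} introduces Hilbert bundles. We build $\KM$ in
Section~\ref{sec:Existence}, let it act on $\cM$ in Section~\ref{sec:Equivalence},
and complete the proof of Theorem~\ref{thm:principal} in
Section~\ref{sec:Uniqueness}. Sections~\ref{sec:general} and~\ref{sec:sharp}
contain the proofs of Theorems~\ref{thm:general} and~\ref{thm:sharp}, and
Section~\ref{sec:Applications} has the applications. The tools for Banach bundles
are collected in an appendix, which is independent of the rest.

\subsection{Assumptions, conventions, and notation}

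No separation, countability or compactness assumption is made unless it is stated.
Since limits need not be unique, a limit is always part of the data of a
convergent net. We write $u\cH=r\inv(u)$, $\cH u=s\inv(u)$ and $Xu=\sigma\inv(u)$.
We often use that pull-backs of open maps are open, and \emph{Fell's criterion}:
if $\pi$ is open and $z_i\to\pi(e)$, then some subnet of $(z_i)$ lifts to a net
converging to $e$.

A \emph{Banach bundle} $\cA=(p\colon A\to Z)$ is a continuous open surjection with
Banach spaces $A(z)$ as fibres such that the norm is upper semicontinuous,
addition and multiplication by each scalar are continuous, and $a_i\to0_z$
whenever $p(a_i)\to z$ and $\norm{a_i}\to0$. A \emph{Fell bundle}
$\cB=(p\colon B\to\cH)$ is a Banach bundle with a continuous associative bilinear
product $B(h)\times B(k)\to B(hk)$ and a continuous conjugate-linear involution
$B(h)\to B(h\inv)$ such that
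\[
 (ab)^*=b^*a^*,\qquad \norm{ab}\le\norm a\norm b,\qquad
 \norm{b^*b}=\norm b^2,\qquad b^*b\ge0 .
\]
It is \emph{saturated} if $\cspan B(h)^*B(h)=B(s(h))$ for all $h$, or equivalently
if $\cspan B(h)B(k)=B(hk)$ for all composable $h,k$. Isomorphisms of bundles over
the same base are fibrewise isometric and cover the identity. For basic facts on
Hilbert modules, such as
$\mathbf X=\cspan\mathbf X\ip{\mathbf X}{\mathbf X}$, we refer to \cite{RW}.

\section{Hilbert bundles}\label{sec:HB}

When the action is not free, two points of an orbit are joined by several arrows,
and the inner product has to record which one is meant.

\begin{definition}[{cf.\ \cite[Definition 2.1]{AF}, \cite[Definition 2.1]{Duw}}]
\label{def:HB}
Let $\cB$ be a Fell bundle over a topological groupoid $\cH$ and $X$ a right
$\cH$-space. A \emph{Hilbert $\cB$-bundle} over $X$ is a Banach bundle
$\cM=(q\colon M\to X)$ with maps
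\[
 M(x)\times B(h)\to M(xh),\ (m,b)\mapsto mb,\qquad
 M(x)\times M(xh)\to B(h),\ (m,n)\mapsto\ip mn_h,
\]
for $x\in X$ and $h\in\sigma(x)\cH$, such that
\begin{enumerate}[leftmargin=1.6cm,label=\textup{(HB\arabic*)}]
\item $\ip mn_h$ is linear in $n$, and $(\ip mn_h)^*=\ip nm_{h\inv}$;
\item $\ip m{nb}_{hk}=\ip mn_h\,b$ for $b\in B(k)$;
\item\label{HB:norm} $\ip mm_{\sigma(x)}\ge0$ and
$\norm{\ip mm_{\sigma(x)}}=\norm m^2$;
\item\label{HB:cts} $(m,h,n)\mapsto\ip mn_h$ is continuous.
\end{enumerate}
We omit the subscript $h$ if it is a unit or if $X$ is principal. Let $I(x)$ be
the ideal $\cspan\ip{M(x)}{M(x)}$ of $B(\sigma(x))$. We call $\cM$ \emph{full} if
$B(u)=\cspan\bigcup_{x\in Xu}I(x)$ for all $u\in\cH\z$, and \emph{fibrewise full}
if $I(x)=B(\sigma(x))$ for all $x$.
\end{definition}

In the setting of Theorem~\ref{thm:Duw}, a demi-equivalence is the same as a
fibrewise full Hilbert bundle.

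\begin{lemma}[{cf.\ \cite[Lemma 2.7]{AF}, \cite[Lemma 2.2]{Duw}}]\label{lem:basic}
The action on a Hilbert $\cB$-bundle is bilinear and associative, each $M(x)$ is a
Hilbert $B(\sigma(x))$-module, and for $b\in B(k)$ we have
\[
 \ip{mb}{n}_{k\inv h}=b^*\ip mn_h,\qquad \norm{mb}\le\norm m\norm b,\qquad
 \norm{\ip mn_h}\le\norm m\norm n .
\]
None of this uses \ref{HB:cts}. With \ref{HB:cts}, the action is also continuous.
\end{lemma}

\begin{proof}
An element of a fibre is determined by its inner products with that fibre, so
bilinearity and associativity follow from (HB1) and (HB2). So does the first
formula. It gives $\ip{mb}{mb}=b^*\ip mm b$ and hence the second. For
$b=\ip mn_h$, the Cauchy--Schwarz inequality in the Hilbert module $M(xh)$ yields
$\norm b^2=\norm{\ip{mb}{n}}\le\norm m\norm b\norm n$.

Let $(m_i,b_i)\to(m,b)$ with $b_i\in B(h_i)$. It suffices to find a subnet along
which $m_ib_i\to mb$. By Fell's criterion we may assume that there are
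$n_i\to mb$ with $q(n_i)=q(m_ib_i)$. Then
\[
 \ip{m_ib_i-n_i}{m_ib_i-n_i}
 =b_i^*\ip{m_i}{m_i}b_i-b_i^*\ip{m_i}{n_i}_{h_i}
  -\ip{n_i}{m_i}_{h_i\inv}b_i+\ip{n_i}{n_i}
\]
converges to the zero of a fibre. Thus $\norm{m_ib_i-n_i}\to0$, and
Lemma~\ref{lem:nets}(2) applies.
\end{proof}

\emph{Left} Hilbert bundles are defined by reflection, and the lemma holds for
them too. Over a principal left $\cG$-space, they have an action
$A(g)\times M(y)\to M(gy)$ and a continuous inner product
$M(gy)\times M(y)\to A(g)$, linear in the first variable, with
$\lip{am}{n}=a\,\lip mn$.

\begin{definition}\label{def:imp}
Let $X$ be principal, and suppose that $\cG=X\times_\cH X\op$ is a topological
groupoid acting continuously on $X$, as it is when $\cH$ is open. An
\emph{imprimitivity Fell bundle} of a Hilbert $\cB$-bundle $\cM$ is a Fell bundle
$\cA$ over $\cG$, together with the structure of a full left Hilbert $\cA$-bundle
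on $\cM$, such that
\begin{equation}\label{eq:compatible}
 \lip mn\,k=m\ip nk
\end{equation}
whenever the right-hand side is defined. An \emph{equivalence} of Fell bundles
$\cA$ and $\cB$ over open groupoids is a Banach bundle over a groupoid equivalence
that is a full left Hilbert $\cA$-bundle and a full right Hilbert $\cB$-bundle and
satisfies \eqref{eq:compatible}.
\end{definition}

For groups, this is the notion of equivalence in \cite{AF}. For saturated bundles,
it turns out to be that of Muhly and Williams \cite[Definition 6.1]{MW}, with
continuous inner products (Remark~\ref{rmk:MW}).

\section{The imprimitivity Fell bundle: Existence}\label{sec:Existence}

\fix{Until the end of Section~\ref{sec:Uniqueness}} $\cH$ is open, $X$ is
principal, $\cG=X\times_\cH X\op$, and $\cM$ is a Hilbert $\cB$-bundle over $X$.
For $u\in\cG\z$, let $M^u$ be the part of $M$ over the orbit $\rho\inv(u)$.

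\begin{definition}[{cf.\ \cite[Definition 3.6]{AF}}]
For $g\in\cG$, let $\LL(g)$ be the set of maps $T\colon M^{s(g)}\to M^{r(g)}$ such
that $TM(y)\subseteq M(gy)$ for all $y$, such that
$\norm T\coloneqq\sup_{\norm m\le1}\norm{Tm}$ is finite, and such that there is a
map $T^*\colon M^{r(g)}\to M^{s(g)}$ with $T^*M(gy)\subseteq M(y)$ and
\[
 \ip{Tm}{n}=\ip m{T^*n}\qquad\text{for all }m\in M^{s(g)},\ n\in M^{r(g)}.
\]
\end{definition}

Such a $T$ is a bounded family of adjointable operators $M(y)\to M(gy)$, and by
Lemma~\ref{lem:basic} the displayed condition is closed. Hence $\LL(g)$ is a
Banach space, and for a unit $u$, $\LL(u)$ is a $\cst$-subalgebra of the product
of the algebras of adjointable operators on the modules $M(y)$, $\rho(y)=u$.
Composition and adjoints satisfy all algebraic and norm axioms of a Fell bundle,
since they do so in each component.

For $(x,y)\in\cR$, $m\in M(x)$ and $n\in M(y)$, define $\kb mn\,k\coloneqq m\ip nk$
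for $k\in M^{\rho(y)}$. By \eqref{eq:G} and Lemma~\ref{lem:basic}, this is an
element of $\LL([x,y])$ of norm at most $\norm m\norm n$, and
\begin{equation}\label{eq:rankone}
\begin{gathered}
 \kb mn^*=\kb nm,\qquad T\kb mn=\kb{Tm}{n},\qquad \kb{mb}{n}=\kb{m}{nb^*},\\
 \kb mn\,\kb{m'}{n'}=\kb{m\ip n{m'}}{n'}
\end{gathered}
\end{equation}
whenever these make sense. Put
\[
 K(x,y)\coloneqq\cspan\kb{M(x)}{M(y)},\qquad
 \KK(g)\coloneqq\cspan\bigcup\nolimits_{[x,y]=g}K(x,y)\subseteq\LL(g).
\]
By \eqref{eq:rankone}, $\KK(g)\KK(g')\subseteq\KK(gg')$ and $\KK(g)^*=\KK(g\inv)$.
The next formula computes the norm of a sum of rank-one operators from finitely
many inner products, even when the summands belong to different representatives
of $g$.

\begin{proposition}\label{prop:norm}
Let $T=\sum_{i=1}^N\kb{m_i}{n_i}\in\KK(g)$, where $n_i\in M(y_i)$ and
$m_i\in M(gy_i)$. Let $C$ be the matrix with entries
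\[
 C_{ij}\coloneqq\sum\nolimits_{l}\ip{n_i}{n_l}\ip{m_l}{m_j}\in B(\tau(y_i,y_j)),
\]
and let $\norm\cdot_1$ denote the sum of the norms of the entries of a matrix.
Then
\begin{equation}\label{eq:norm}
 \norm T^2=\inf_{\nu\ge1}\norm{C^\nu}_1^{1/\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Note that $\tau(gy_i,gy_j)=\tau(y_i,y_j)$. The matrices with $(i,j)$-entry in
$B(\tau(y_i,y_j))$ form a Banach algebra under $\norm\cdot_1$, so the infimum is
also the limit as $\nu\to\infty$. Put
$k_j\coloneqq\sum_ln_l\ip{m_l}{m_j}\in M(y_j)$. Then
\[
 S\coloneqq T^*T=\sum\nolimits_j\kb{k_j}{n_j},\qquad C_{ij}=\ip{n_i}{k_j},\qquad
 Sk_j=\sum\nolimits_ik_iC_{ij}.
\]
By induction, $S^\nu k_j=\sum_ik_i(C^\nu)_{ij}$. Consequently,
\[
 S^{\nu+1}=\sum\nolimits_{i,j}\kb{k_i(C^\nu)_{ij}}{n_j}
 \qquad\text{and}\qquad (C^{\nu+1})_{ij}=\ip{n_i}{S^\nu k_j}.
\]
With $c=\max_{i,j}\norm{k_i}\norm{n_j}$ we get
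$\norm{S^{\nu+1}}\le c\norm{C^\nu}_1$ and
$\norm{C^{\nu+1}}_1\le N^2c\norm{S^\nu}$. So $S$ and $C$ have the same spectral
radius, and that of the self-adjoint element $S$ is $\norm S=\norm T^2$.
\end{proof}

\begin{theorem}\label{thm:exists}
There is a unique topology on $\KM\coloneqq\bigsqcup_{g\in\cG}\KK(g)$ that makes
it a Banach bundle over $\cG$ and makes $(m,n)\mapsto\kb mn$ continuous. With this
topology, $\KM$ is a Fell bundle.
\end{theorem}

\begin{proof}
Let $E=\{(m,n)\in M\times M:(q(m),q(n))\in\cR\}$, $\pi(m,n)=[q(m),q(n)]$ and
$\theta(m,n)=\kb mn$. The map $\pi$ is the composite of the open surjections
$E\to\cR\to\cG$, so $(E,\pi,\theta)$ is a spanning family in the sense of
Definition~\ref{def:spanning}. Consider the space of tuples $(m_i,n_i)_{i\le N}$
on which all $\pi(m_i,n_i)$ agree. For fixed $\nu$, the entries of $C^\nu$ are
continuous $B$-valued functions on this space, so $\norm{C^\nu}_1^{1/\nu}$ is
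upper semicontinuous. By \eqref{eq:norm}, the same is true of
$\norm{\sum_i\kb{m_i}{n_i}}$. Scalar coefficients can be absorbed into the $m_i$,
and thus Lemma~\ref{lem:topology} provides the topology.

By \eqref{eq:rankone} and Lemma~\ref{lem:basic}, $\theta(e)^*$ is continuous in
$e$ and $\theta(e)\theta(e')$ is continuous in $(e,e')$. Lemma~\ref{lem:cts},
applied to pull-backs over $\cG$ and over $\cG^{(2)}$, shows that the involution
and the product are continuous.
\end{proof}

\begin{remark}
In the arXiv version of \cite{Duw} to which we refer, the corresponding
semicontinuity statement (Lemma 3.1 there) is derived from the identity
$\norm{\sum_i\kb{m_i}{m_i}}=\norm{\sum_i\ip{m_i}{m_i}}$ (Lemma A.1 there). That
identity fails for an orthonormal basis of $\CC^2$. Proposition~\ref{prop:norm}
repairs this step.
\end{remark}

\section{Equivalence with the coefficient bundle}\label{sec:Equivalence}

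\begin{proposition}\label{prop:left}
With the action $(T,m)\mapsto Tm$ and the inner product $(m,n)\mapsto\kb mn$, the
bundle $\KM$ is an imprimitivity Fell bundle of $\cM$.
\end{proposition}

\begin{proof}
The left-handed forms of (HB1) and (HB2) are in \eqref{eq:rankone}, and
\ref{HB:cts} is in Theorem~\ref{thm:exists}. For $m\in M(x)$ and
$k\in M^{\rho(x)}$, we have $\ip k{m\ip mk}=\ip mk^*\ip mk\ge0$. Hence every
component of $\kb mm$ is positive, and so is $\kb mm$. Its norm is at most
$\norm m^2$, and the component on $M(x)$ attains this bound. This proves
\ref{HB:norm}. Fullness and \eqref{eq:compatible} hold by construction.
\end{proof}

We can now see what fibrewise fullness and saturation each contribute to
Theorem~\ref{thm:Duw}. The first makes $\KM$ saturated. The second is responsible
for the description of its fibres as tensor products $M(x)\otimes M(y)\op$.

\begin{proposition}\label{prop:saturated}
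\leavevmode
\begin{enumerate}
\item $\KM$ is saturated if and only if $I(x)=I(y)$ for all $(x,y)\in\cR$.
\item Restriction to $M(y)$ maps $K(x,y)$ isometrically onto the space of compact
operators $M(y)\to M(x)$.
\item If $\cB$ is saturated, then $M(xh)=\cspan M(x)B(h)$ and $\KK([x,y])=K(x,y)$
for all $x,y,h$. Conversely, if $\cM$ is full and $\KK(\rho(x))=K(x,x)$ for all
$x$, then $\cB$ is saturated.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\rho(y)=s(g)$. For $n,n'\in M(y)$ and $m,m'\in M(gy)$, the operator
$\kb{n\ip m{m'}}{n'}$ lies in $\KK(g)^*\KK(g)$. If $I(gy)=I(y)$, these operators
span a dense subspace of $K(y,y)$. If this holds for all $y$, then
$\cspan\KK(g)^*\KK(g)=\KK(s(g))$. Conversely, let $\KM$ be saturated and
$g=[x,y]$. Then $M(y)=\cspan K(y,y)M(y)$ is densely spanned by elements $S^*Tn$
with $S,T\in\KK(g)$ and $n\in M(y)$. Since $\ip{S^*Tn}{n'}=\ip{Tn}{Sn'}\in I(x)$
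for $n'\in M(y)$, we get $I(y)\subseteq I(x)$, and equality follows by symmetry.

(2) If $T\in K(y,y)$ vanishes on $M(y)$, then $TK(y,y)=0$ by \eqref{eq:rankone},
so $T=0$. Restriction is therefore isometric on the $\cst$-algebra $K(y,y)$, and
hence on $K(x,y)$ by the $\cst$-identity. Its range is the closed span of the
rank-one operators.

(3) If $\cB$ is saturated, then
$M(xh)=\cspan M(xh)B(h)^*B(h)\subseteq\cspan M(x)B(h)$. The identity
$\kb{mb}n=\kb m{nb^*}$ now gives $K(xh,yh)\subseteq K(x,y)$, so
$\KK([x,y])=K(x,y)$. For the converse, let $h\in\cH$, $x\in Xs(h)$ and $y=xh\inv$.
Then $K(x,x)=K(y,y)$, so $M(x)$ is densely spanned by elements $m\ip nk$ with
$m,n\in M(y)$ and $k\in M(x)$. For $k'\in M(x)$,
\[
 \ip{k'}{m\ip nk}=\ip m{k'}^*\ip nk\in B(h)^*B(h).
\]
Thus $I(x)\subseteq\cspan B(h)^*B(h)$ for all $x\in Xs(h)$, and fullness finishes
the proof.
\end{proof}

\section{The imprimitivity Fell bundle: Uniqueness}\label{sec:Uniqueness}

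Uniqueness comes from a presentation of $\KM$ by generators and relations. For use
in the next section, we allow restriction to a subgroupoid. Let $(E,\pi,\theta)$
be as in the proof of Theorem~\ref{thm:exists}.

\begin{proposition}[{cf.\ \cite[Corollary 3.11]{AF}, \cite[Proposition 5.1]{Duw}}]
\label{prop:universal}
Let $\cG'\subseteq\cG$ be a subgroupoid with the relative topology and $\cA$ a
Fell bundle over $\cG'$. Let $\beta\colon\pi\inv(\cG')\to A$ be a continuous map
over $\cG'$, linear in the first variable, such that
\begin{equation}\label{eq:relations}
 \beta(m,n)^*=\beta(n,m),\qquad
 \beta(m,n)\beta(m',n')=\beta(m\ip n{m'},n').
\end{equation}
Then there is a unique continuous fibrewise linear contraction
$\Omega\colon\KM|_{\cG'}\to\cA$ with $\Omega(\kb mn)=\beta(m,n)$, and it
preserves products and adjoints. If $\beta(m,m)=0$ only for $m=0$, then $\Omega$
is isometric and a homeomorphism onto its image.
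\end{proposition}

\begin{proof}
Let $g\in\cG'$, take $T$, $S$ and $k_j$ as in the proof of
Proposition~\ref{prop:norm}, and put $a=\sum_i\beta(m_i,n_i)$. By
\eqref{eq:relations}, $a^*a=\sum_j\beta(k_j,n_j)$ and
$a^*a\,\beta(k,n_j)=\beta(Sk,n_j)$ for $k\in M(y_j)$. Hence
\[
 (a^*a)^{\nu+1}=\sum\nolimits_j\beta(S^\nu k_j,n_j).
\]
Each linear map $\beta(\,\cdot\,,n_j)\colon M(y_j)\to A(s(g))$ is bounded, since
by continuity it sends null sequences to null sequences. So there is a constant
$c$ with $\norm a^{2\nu+2}\le c\norm S^\nu$ for all $\nu$, and therefore
$\norm a\le\norm T$. This shows that $\Omega$ is well defined and contractive. It
preserves the operations by \eqref{eq:rankone} and \eqref{eq:relations}, and it is
continuous by Lemma~\ref{lem:cts}.

Under the last hypothesis, suppose $\Omega(T)=0$ with $T\in\KK(g)$. For each
$m\in M^{s(g)}$ we have $\beta(Tm,Tm)=\Omega(T\kb mm T^*)=0$, so $T=0$. Thus
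$\Omega$ is isometric on the unit fibres, and on all fibres by the
$\cst$-identity. Now apply Lemma~\ref{lem:nets}(4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principal}]
Part (1) is Proposition~\ref{prop:left}. Together with Lemma~\ref{lem:gpd} it
gives (3), and (4) follows from Proposition~\ref{prop:saturated}(1). For (2), let
$\beta(m,n)=\lip mn$. It satisfies \eqref{eq:relations} because of
\eqref{eq:compatible}, and $\norm{\beta(m,m)}=\norm m^2$. Its values span a dense
subspace of each unit fibre by fullness, and of every fibre because
$A(g)=\cspan A(g)A(s(g))$ and $a\beta(m,n)=\beta(am,n)$. So the map $\Omega$ of
Proposition~\ref{prop:universal} is an isomorphism. It intertwines the left
actions, by \eqref{eq:compatible} and density.
\end{proof}

\begin{remark}\label{rmk:MW}
By Lemma~\ref{lem:gpd} and Theorem~\ref{thm:principal}, every
$(\cA,\cB)$-equivalence $\cM$ satisfies $\cA\cong\KM$.
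Proposition~\ref{prop:saturated} then says that $\cA$ and $\cB$ are both saturated
exactly when each $M(x)$ is an $A(\rho(x))$--$B(\sigma(x))$-imprimitivity
bimodule, as is required in \cite{MW}. In particular, we recover
Theorem~\ref{thm:Duw}.
\end{remark}

\begin{remark}\label{rmk:discrete}
Discrete groupoids are open. We may always give the base spaces the discrete
topology, and each bundle the disjoint union of the norm topologies of its fibres.
Those conclusions above that only involve algebra and norms therefore hold for
every $\cH$, open or not.
\end{remark}

\section{The imprimitivity Fell bundle: Arbitrary actions}\label{sec:general}

\fix{In this section} $\cH$ is a topological groupoid, $X$ is any $\cH$-space, and
$\cM$ is a Hilbert $\cB$-bundle over $X$. We regard $X$ as a principal left
$\cR$-space via $(x,y)y=x$.

\medskip

An \emph{action} of $\cH$ on a Fell bundle $\cA$ over $\cR$ is a family of
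isometric linear bijections $\alpha_h\colon A(xh,yh)\to A(x,y)$ that preserve
products and adjoints, such that $\alpha_h\alpha_k=\alpha_{hk}$ and
$(h,a)\mapsto\alpha_h(a)$ is continuous. The \emph{semidirect product}
$\cA\rtimes_\alpha\cH$ (cf.\ \cite{HKQW}) lives over the groupoid
\[
 \cH[X]\coloneqq\{(x,h,y):\sigma(x)=r(h),\ \sigma(y)=s(h)\},\qquad
 (x,h,y)(y,k,z)=(x,hk,z).
\]
It is the pull-back of $\cA$ along $(x,h,y)\mapsto(x,yh\inv)$, with operations
\[
 (a,h)(a',k)=(a\,\alpha_h(a'),hk),\qquad (a,h)^*=(\alpha_{h\inv}(a^*),h\inv).
\]

\begin{definition}\label{def:equivariant}
An \emph{equivariant imprimitivity Fell bundle} of $\cM$ consists of a Fell bundle
$\cA$ over $\cR$, an action $\alpha$ of $\cH$ on $\cA$, and the structure of a
left Hilbert $\cA$-bundle on $\cM$, such that for all $(x,y)\in\cR$:
\begin{enumerate}[leftmargin=1.6cm,label=\textup{(EI\arabic*)}]
\item\label{EI1} $\alpha_{h\inv}(\lip mn)\,n'=m\ip n{n'}_h$ for $m\in M(x)$,
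$n\in M(y)$, $h\in\sigma(x)\cH$ and $n'\in M(yh)$;
\item\label{EI2}
$A(x,y)=\cspan\bigcup_{h\in\sigma(x)\cH}\alpha_h\bigl(\lip{M(xh)}{M(yh)}\bigr)$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:pullback}
If $X$ is principal, then the pull-back of an imprimitivity Fell bundle along
$\cR\to\cG$, with each $\alpha_h$ the identity map, is an equivariant one. In
these terms, Theorem~\ref{thm:principal} says that for open $\cH$ the equivariant
bundle descends to $\cG$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We assume that $\cH$ is open until the last step.

\emph{Passing to a principal space.} Let $\tilde X=\{(x,h):\sigma(x)=r(h)\}$, with
anchor map $(x,h)\mapsto s(h)$ and action $(x,h)k=(x,hk)$. This space is
principal. Its imprimitivity groupoid is $\cH[X]$, by the isomorphism
$[(x,h),(y,k)]\mapsto(x,hk\inv,y)$ with continuous inverse
$(x,h,y)\mapsto[(x,h),(y,\sigma(y))]$. We identify $\cR$ with the subgroupoid of
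triples whose middle entry is a unit. Let $\tilde\cM$ be the pull-back of $\cM$
along $(x,h)\mapsto xh$, and write $m^h$ for $m\in M(xh)$ regarded as an element
over $(x,h)$. Then $\tilde\cM$ is a Hilbert $\cB$-bundle with
\[
 m^hb\coloneqq(mb)^{hk}\quad(b\in B(k)),\qquad
 \ip{m^h}{n^k}\coloneqq\ip mn_{h\inv k}.
\]
We identify $\cM$ with the part of $\tilde\cM$ where $h$ is a unit.

\emph{Existence.} Let $\cA$ be the restriction of $\KK(\tilde\cM_\cB)$ to $\cR$.
Its fibre $A(x,y)$ is densely spanned by the operators $\kb{m^k}{n^k}$ with
$k\in\sigma(x)\cH$, $m\in M(xk)$ and $n\in M(yk)$. Restricting the structure in
Proposition~\ref{prop:left} makes $\cM$ a left Hilbert $\cA$-bundle. The formula
$U_{x,h}(m^k)=m^{hk}$ defines a unitary $U_{x,h}\in\LL(x,h,xh)$, and
$U_{x,h}U_{xh,k}=U_{x,hk}$. For $T\in A(xh,yh)$, put
$\alpha_h(T)=U_{x,h}TU_{y,h}^*$. Then
\begin{equation}\label{eq:alpha}
 \alpha_h(\kb{m^k}{n^k})=\kb{m^{hk}}{n^{hk}} .
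\end{equation}
So $\alpha_h$ maps $A(xh,yh)$ isometrically onto $A(x,y)$, and $\alpha$ is
continuous by Lemma~\ref{lem:cts}. It is thus an action. Equation~\eqref{eq:alpha}
gives \ref{EI2}, and it gives \ref{EI1} since
$\kb{m^{h\inv}}{n^{h\inv}}\,n'=m\ip n{n'}_h$.

\emph{Uniqueness.} Let $(\cA,\alpha)$ now be any equivariant imprimitivity Fell
bundle. The pairs in $\tilde M\times\tilde M$ whose rank-one operators lie over
$\cR$ are those of the form $(m^h,n^h)$. On them, define the continuous map
$\beta(m^h,n^h)=\alpha_h(\lip mn)$. It is linear in the first variable, it
satisfies the first relation in \eqref{eq:relations}, and
$\norm{\beta(m^h,m^h)}=\norm m^2$. With $l=h\inv k$, condition \ref{EI1} gives
\begin{align*}
 \beta(m_1^h,n_1^h)\,\beta(m_2^k,n_2^k)
 &=\alpha_k\bigl(\alpha_{l\inv}(\lip{m_1}{n_1})\,\lip{m_2}{n_2}\bigr)\\
 &=\alpha_k\bigl(\lip{m_1\ip{n_1}{m_2}_l}{n_2}\bigr)
 =\beta\bigl(m_1^h\ip{n_1^h}{m_2^k},n_2^k\bigr),
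\end{align*}
which is the second relation. By Proposition~\ref{prop:universal} and \ref{EI2},
$\beta$ induces an isomorphism $\KK(\tilde\cM_\cB)|_\cR\to\cA$. It preserves the
left inner product and is equivariant by \eqref{eq:alpha}. By \ref{EI2} it is the
only such isomorphism, and by \ref{EI1} it intertwines the left actions.

\emph{The equivalence.} Return to the bundle $\cA$ constructed above. For
$(x,h,y)\in\cH[X]$, the isometry $a\mapsto aU_{yh\inv,h}$ on $A(x,yh\inv)$ sends
$\kb{m^k}{n^k}$ to $\kb{m^k}{n^{h\inv k}}$. Its range is therefore $\KK(x,h,y)$.
By Lemmas~\ref{lem:cts} and~\ref{lem:nets}(4), these maps form a homeomorphism
$\cA\rtimes_\alpha\cH\to\KK(\tilde\cM_\cB)$, which preserves the operations by the
definition of $\alpha$. If $\sigma$ is an open surjection, so is the anchor map of
$\tilde X$, and if $\cM$ is full, so is $\tilde\cM$. Now
Theorem~\ref{thm:principal}(3) applies.

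\emph{Saturated $\cB$ and arbitrary $\cH$.} Apply what we have proved with
discrete topologies, as in Remark~\ref{rmk:discrete}. This gives $(\cA,\alpha)$
uniquely, except for its topology. By Proposition~\ref{prop:saturated}(3) and
\eqref{eq:rankone} for $\tilde\cM$, we have $M(xh)=\cspan M(x)B(h)$ and
\begin{equation}\label{eq:sat}
 A(x,y)=\cspan\lip{M(x)}{M(y)},\qquad
 \alpha_h(\lip{mb}{n})=\lip m{nb^*}\quad(b\in B(h)).
\end{equation}
Hence $(m,n)\mapsto\lip mn$ is a spanning family over $\cR$; its projection is
open because $q$ is. Exactly as in Theorem~\ref{thm:exists}, there is a unique
Banach bundle topology on $\cA$ that makes it continuous, and $\cA$ becomes a Fell
bundle. It remains to check that $\alpha$ is continuous. The triples
$(m,b,n)\in M(x)\times B(h)\times M(yh)$ project openly onto the space of all
$(x,y,h)$, because $p$ and $q$ are open. So $(m,b,n)\mapsto\lip{mb}n$ is a
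continuous spanning family for the pull-back of $\cA$ along
$(x,y,h)\mapsto(xh,yh)$. On this family, $\alpha$ is continuous by \eqref{eq:sat},
and Lemma~\ref{lem:cts} completes the proof.
\end{proof}

\section{The imprimitivity Fell bundle: Obstructions}\label{sec:sharp}

We prove the three parts of Theorem~\ref{thm:sharp} in order.

\subsection{Uniqueness characterizes open groupoids}

\begin{theorem}\label{thm:nonunique}
Let $\cH$ be a locally compact Hausdorff groupoid that is not open. Then there are
a Fell bundle $\cB$ over $\cH$ and a Hilbert $\cB$-bundle over a Hausdorff
principal $\cH$-space that has two imprimitivity Fell bundles which are not
isomorphic, even as Banach bundles.
\end{theorem}

\begin{proof}
\emph{Step 1: the spaces.} Choose an open set $U\subseteq\cH$ and $k_0\in U$ such
that $u_0\coloneqq r(k_0)$ lies in the closure of
$Z\coloneqq\cH\z\setminus r(U)$. Let $S=Z\cup\{u_0\}$, where the points of $Z$ are
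isolated and $u_0$ has the neighbourhoods inherited from $\cH\z$. Form the fibre
products
\[
 X=S\times_{\cH\z}\cH,\qquad \cG=S\times_{\cH\z}\cH\times_{\cH\z}S .
\]
As sets, these are $r\inv(S)$ and $r\inv(S)\cap s\inv(S)$. Right multiplication
makes $X$ a principal $\cH$-space, and the topological groupoid $\cG$ acts
continuously on the left. It is the imprimitivity groupoid, since
$[x,y]\mapsto xy\inv$ has the continuous inverse $g\mapsto[g,s(g)]$. We claim:
\begin{equation}\label{eq:ends}
 \text{if $g_i\to g$ in $\cG$, then for large $i$,}\quad
 r(g_i)=r(g)\iff s(g_i)=s(g).
\end{equation}
If not, then after inverting and passing to a subnet we have $s(g_i)=s(g)$ and
$r(g_i)\ne r(g)$ for all $i$. This forces $r(g)=u_0$ and $r(g_i)\in Z$. But
$g_ig\inv k_0\to k_0$, so eventually $r(g_i)\in r(U)$, a contradiction.

Next, choose an open set $U_1\ni k_0$ whose closure is compact and contained in
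$U$, and a compact neighbourhood $D\subseteq U_1$ of $k_0$. Define
\begin{align*}
 W&\coloneqq U_1\cup r\inv(\cH\z\setminus r(D)),\\
 O&\coloneqq\{k\in\cH u_0: kk_0\in\operatorname{int}D,\text{ and }k\inv w\in U
   \text{ for all }w\in\overline{U_1}\cap r(k)\cH\},\\
 V&\coloneqq O\cup(\cH\setminus\cH u_0).
\end{align*}
The set $W$ is open and $r(W)=\cH\z$. By compactness of $\overline{U_1}$, the set
$O$ is open in $\cH u_0$, so $V$ is open in $\cH$. Also $u_0\in O$. If $k\in O$
and $kx\in W$, then $r(kx)=r(kk_0)\in r(D)$, so that $kx\in U_1$. Thus
\begin{equation}\label{eq:unseen}
 k\in O,\ x\in u_0\cH,\ kx\in W\quad\Longrightarrow\quad x\in U.
\end{equation}

\emph{Step 2: an ambient Fell bundle.} Let $C(h)=C_0(\cH r(h))$. For $f\in C(h)$
and $f'\in C(h')$, put
\[
 (ff')(k)=f(k)f'(kh),\qquad f^*(l)=\overline{f(lh\inv)}.
\]
Each $F\in C_c(\cH^{(2)})$ gives a section $h\mapsto F_h\coloneqq F(\,\cdot\,,h)$.
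Its norm is upper semicontinuous, since $\{h:\norm{F_h}\ge\epsilon\}$ is compact
for $\epsilon>0$, and by Tietze's theorem these sections pass through all
compactly supported functions. They make $\cC=\bigsqcup_hC(h)$ a Banach bundle by
Lemma~\ref{lem:topology}. The involution permutes these sections, so it is
continuous by Lemma~\ref{lem:cts}. Given $F,F'$ and $(h_0,h_0')\in\cH^{(2)}$,
choose $F''$ with $F''_{h_0h_0'}=F_{h_0}F'_{h_0'}$. The continuous function
\[
 (k,h,h')\mapsto F(k,h)F'(kh,h')-F''(k,hh')
\]
vanishes for $(h,h')=(h_0,h_0')$ and for $k$ outside a compact set. Hence
$\norm{F_hF'_{h'}-F''_{hh'}}\to0$ as $(h,h')\to(h_0,h_0')$. By
Lemmas~\ref{lem:nets}(2) and~\ref{lem:cts}, the product is continuous, and $\cC$
is a Fell bundle.

For open sets $P,Q\subseteq\cH$, let $C_{P,Q}(h)$ consist of the $f\in C(h)$ that
vanish outside $\{k\in P:kh\in Q\}$. These subspaces are densely spanned by the
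sections $F$ with support in the open set $\{(k,h):k\in P,\ kh\in Q\}$. So they
form a Banach subbundle $\cC_{P,Q}$ (Remark~\ref{rmk:sub}). We have
$\cC_{P,Q}^*=\cC_{Q,P}$ and $\cC_{P,Q}\cC_{Q,Q'}\subseteq\cC_{P,Q'}$.

\emph{Step 3: the first imprimitivity Fell bundle.} Let $\cB=\cC_{W,W}$, let $\cM$
be the pull-back of $\cC_{V,W}$ to $X$, and let $\cA$ be the pull-back of
$\cC_{V,V}$ to $\cG$. With the products of $\cC$ and the inner products $m^*n$ and
$mn^*$, the bundle $\cM$ is a right Hilbert $\cB$-bundle and a left Hilbert
$\cA$-bundle, and \eqref{eq:compatible} holds. For $u\in S$ and $x\in u\cH$, we
have $\cspan M(x)M(x)^*=C_0(\{k\in V\cap\cH u:kx\in W\})$. As $r(W)=\cH\z$, these
open sets cover $V\cap\cH u$ when $x$ varies. So $\cM$ is full on the left, and
$\cA$ is an imprimitivity Fell bundle. Furthermore,
\begin{equation}\label{eq:stuck}
 \text{if $x_i\to x$ in $X$ and $M(x)\neq0$, then $r(x_i)=r(x)$ for large $i$.}
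\end{equation}
This is clear if $r(x)\in Z$. If $r(x)=u_0$, then $x\in U$ by \eqref{eq:unseen},
so eventually $r(x_i)\in S\cap r(U)=\{u_0\}$.

\emph{Step 4: the second one.} Let $t=(r,s)\colon\cG\to S\times S$. For
$c\in S\times S$ and $a\in A(g)$, let $\theta_c(a)=a$ if $t(g)=c$, and
$\theta_c(a)=0_g$ otherwise. The maps $\theta_c$, each on its own copy of $A$,
form a spanning family. It satisfies the hypothesis of Lemma~\ref{lem:topology},
because the sets $t\inv(c)$ are closed and disjoint. Let $\cA'$ be the resulting
Banach bundle, which has the same fibres as $\cA$. Let $g_i\to g$,
$a_i\in A(g_i)$ and $a\in A(g)$.
\begin{enumerate}[label=(\roman*)]
\item If $t(g_i)=t(g)$ for all $i$, then $a_i\to a$ in $\cA'$ if and only if
$a_i\to a$ in $\cA$.
\item If $t(g_i)\ne t(g)$ for all $i$, then $a_i\to a$ in $\cA'$ if and only if
$\norm{a_i}\to0$.
\end{enumerate}
Indeed, (i) is Lemma~\ref{lem:nets}(4) for $\theta_{t(g)}$ over $t\inv(t(g))$. In
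case (ii), Fell's criterion and continuity of $\theta_{t(g)}$ show that
$0_{g_i}\to a$ in $\cA'$, and the claim follows from Lemma~\ref{lem:nets}(1)
and (2).

By (i) and (ii), the involution of $\cA'$ is continuous. Let
$(a_i,a_i')\to(a,a')$ be composable pairs in $\cA'$ over $(g_i,g_i')\to(g,g')$. By
\eqref{eq:ends}, we can pass to a subnet along which the three units $r(g_i)$,
$s(g_i)$, $s(g_i')$ either all equal their limits or all differ from them. Then
$a_ia_i'\to aa'$ by (i) or by (ii), respectively. So $\cA'$ is a Fell bundle.

Now let $(m_i,n_i)\to(m,n)$ in the domain of the left inner product. If $m$ or $n$
is zero, then $\norm{m_in_i^*}\to0$. Otherwise \eqref{eq:stuck} and (i) apply. In
both cases $m_in_i^*\to mn^*$ in $\cA'$. Hence $\cA'$ is an imprimitivity Fell
bundle too.

Finally, take $F$ with support in $\{(k,h):k,kh\in V\}$ and $F(u_0,u_0)=1$, and a
net $u_i\to u_0$ in $Z$. Then $F_{u_i}\to F_{u_0}$ in $\cA$, and
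$\norm{F_{u_i}}\ge|F(u_i,u_i)|\to1$. By (ii), $\cA'$ contains no such net over
$(u_i)$, so $\cA\not\cong\cA'$.
\end{proof}

The pull-backs of $\cA$ and $\cA'$ to $\cR$ are equivariant imprimitivity Fell
bundles by Example~\ref{ex:pullback}. They are not isomorphic, since pulling back
further along $g\mapsto(g,s(g))$ returns $\cA$ and $\cA'$. Together with
Theorem~\ref{thm:general}, this proves Theorem~\ref{thm:sharp}(1).

\subsection{Failure of existence}

For saturated $\cB$, the equivariant bundle exists whether or not $\cH$ is open.
The next example shows that it need not descend to $\cG$, which proves
Theorem~\ref{thm:sharp}(2).

\begin{example}
Let $X$ be the topological disjoint union of all compact sets $c\subseteq[0,1]$
that have exactly one accumulation point $\ell(c)$. Write its points as $(t,c)$
with $t\in c$. The map $\rho(t,c)=t$ is a quotient map onto $[0,1]$. The closed
relation $\cH=\{(x,y):\rho(x)=\rho(y)\}$ is a locally compact Hausdorff groupoid.
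It acts freely and properly on its unit space $X$, with $\sigma=\mathrm{id}$ and
$\cG=[0,1]$.

Let $\varphi$ be the flip automorphism of $\CC^2$, and let $\epsilon(t,c)$ be $1$
if $t=\ell(c)$ and $0$ otherwise. Topologize the sets $M=X\times\CC^2$ and
$B=\cH\times\CC^2$ so that
\[
 (x,z)\mapsto(x,\varphi^{\epsilon(x)}z)\qquad\text{and}\qquad
 (x,y,z)\mapsto(x,y,\varphi^{\epsilon(x)}z)
\]
are homeomorphisms onto the product spaces. The function
$\epsilon(x)-\epsilon(y)$ is locally constant on $\cH$: on the clopen piece
belonging to $c$ and $c'$ it vanishes if $\ell(c)=\ell(c')$, and otherwise that
piece is finite. So $\epsilon(y)$ defines the same topology on $B$, and the
coordinatewise operations are continuous. They make $\cB$ a saturated Fell bundle
and $\cM$ a demi-equivalence.

Suppose that $\cA$ is an imprimitivity Fell bundle. Let $\delta_1,\delta_2$ be the
minimal projections of $\CC^2$. By Remark~\ref{rmk:discrete} and
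\eqref{eq:rankone}, the element
$e_j(t)\coloneqq\lip{(x,\delta_j)}{(x,\delta_j)}$ depends only on $t=\rho(x)$, and
$\norm{e_1(t)-e_2(t)}=1$. If $t_n\to t$ with $t_n\ne t$, let
$c=\{t,t_1,t_2,\dots\}$. Then $((t_n,c),\delta_2)\to((t,c),\delta_1)$ in $M$. So
$e_2(t_n)\to e_1(t)$, and likewise $e_1(t_n)\to e_2(t)$.

By upper semicontinuity, $e_1(0)$ has an open neighbourhood $N$ in which any two
elements of the same fibre are at distance less than $1$. By the above,
$e_2(t)\in N$ for all $t$ in some interval $(0,\eta)$. Applying the same argument
at a point of this interval, we find $t'\in(0,\eta)$ with $e_1(t')\in N$. This
contradicts $\norm{e_1(t')-e_2(t')}=1$.
\end{example}

\subsection{Continuity of the inner product}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Let $X/\cH$ be discrete, and let $\cM$ satisfy (HB1)--(HB3) and have a continuous
action. For $m\in M(x)$, let $E_m=p\inv(\sigma(x)\cH)$. The map $E_m\to X$,
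$b\mapsto x\,p(b)$, is open, because $h\mapsto xh$ is a homeomorphism of
$\sigma(x)\cH$ onto an open orbit. So the maps $E_m\ni b\mapsto mb$ form a
continuous spanning family on $\bigsqcup_mE_m$. For fixed $m$ and $m'$, the
element $\ip{mb}{m'b'}=b^*\ip m{m'}b'$ depends continuously on $(b,b')$.
Lemmas~\ref{lem:basic} and~\ref{lem:cts} now give \ref{HB:cts}.

If $X/\cH$ is not discrete, choose an orbit that is not open. Let $f$ equal $2$ on
it and $1$ elsewhere. Since the orbit is closed, $f$ is upper semicontinuous, but
it is not continuous. Let $B=\cH\times\CC$ and $M=X\times\CC$ with the product
topologies, and put
\[
 \norm{(x,z)}=f(x)^{1/2}|z|,\quad (x,z)(h,w)=(xh,zw),\quad
 \ip{(x,z)}{(y,w)}=(\tau(x,y),f(x)\bar zw).
\]
This is a fibrewise full Banach bundle with a continuous action that satisfies
(HB1)--(HB3). For the continuous section $m_x=(x,1)$, the map
$x\mapsto m_x\ip{m_x}{m_x}=(x,f(x))$ is discontinuous. So \ref{HB:cts} fails. An
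imprimitivity Fell bundle cannot exist either, because this map would equal
$x\mapsto\lip{m_x}{m_x}m_x$, which is continuous by the left-handed form of
Lemma~\ref{lem:basic}.
\end{proof}

For $X=\cH=\cH\z=[0,1]$, the last example has a symmetric left structure over
$\cB$. So continuity of the inner products is not automatic for two-sided
equivalences either.

\section{Applications}\label{sec:Applications}

\subsection{One-sided linking bundles}

In \cite[Remark 5.2]{Duw}, Duwenig asks for one-sided versions of linking objects.
The next two results provide them: every Hilbert $\cB$-bundle over a principal
space sits next to $\cB$ inside a larger Fell bundle, and the part of a Fell
bundle that is generated by a corner can be rebuilt from one-sided data. We view
$\cB$ as a Hilbert bundle over $X=\cH$ with $\ip ab=a^*b$. By uniqueness,
$\KK(\cB_\cB)=\cB$.

\begin{corollary}
Let $\cH$ be open and $\cM$ a Hilbert $\cB$-bundle over a principal space $X$. The
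imprimitivity groupoid of $X\sqcup\cH$ is $\cG\sqcup X\sqcup X\op\sqcup\cH$, and
the Fell bundle $\KK((\cM\sqcup\cB)_\cB)$ restricts to $\KM$ over $\cG$, to $\cM$
over $X$, and to $\cB$ over $\cH$. In it, both actions on $\cM$ are given by
multiplication, $\ip mn=m^*n$, and $\kb mn=mn^*$.
\end{corollary}

\begin{proof}
We identify $x\in X$ with $[x,\sigma(x)]$; the inverse is $[x,h]\mapsto xh\inv$.
Only the part over $X$ needs an argument. For $m\in M(x)$, the map
$T_m\colon b\mapsto mb$ lies in $\LL([x,\sigma(x)])$. Its adjoint is
$n\mapsto\ip mn$ and its norm is $\norm m$. Since $\kb mb=T_{mb^*}$, the map
$m\mapsto T_m$ is onto $\KK([x,\sigma(x)])$, and its inverse is continuous by
Lemma~\ref{lem:cts}. It is a homeomorphism by Lemma~\ref{lem:nets}(4). The
formulas follow by evaluating both sides.
\end{proof}

\begin{corollary}\label{cor:corner}
Let $\cC$ be a Fell bundle over a topological groupoid $\cL$. Let
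$V\subseteq\cL\z$ be such that $r$ restricts to an open surjection from
$X=s\inv(V)$ onto $\cL\z$, and put $\cH=X\cap r\inv(V)$. Then $\cC|_X$ is a
Hilbert $\cC|_\cH$-bundle, and its imprimitivity Fell bundle is the subbundle of
$\cC$ with fibres
\[
 \cspan\{C(gy)C(y)^*:y\in X,\ r(y)=s(g)\},\qquad g\in\cL .
\]
\end{corollary}

\begin{proof}
The groupoid $\cH$ is open, since its range map is the restriction of $r|_X$ to
the preimage of $V$. The space $X$ is principal, and $[x,y]\mapsto xy\inv$
identifies its imprimitivity groupoid with $\cL$, as in the proof of
Lemma~\ref{lem:gpd}. Apply Proposition~\ref{prop:universal} to $\beta(m,n)=mn^*$.
\end{proof}

\begin{example}
Let $\cC$ be any Fell bundle over a topological group $G$, and $H$ any subgroup.
Apply Corollary~\ref{cor:corner} to the pull-back of $\cC$ to $\cL=G\ltimes G/H$,
with $V=\{H\}$. We find that $\cC|_H$ is equivalent to the Fell bundle over
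$G\ltimes G/H$ whose fibre over $(g,yH)$ is $\cspan\{C(gyh)C(yh)^*:h\in H\}$. For
saturated $\cC$, this fibre is $C(g)$. For the bundle of an action of a locally
compact group and a closed subgroup, this is the imprimitivity example in
\cite[Section 6]{Duw}.
\end{example}

\subsection{Transitivity of equivalence}

The following was proved for locally compact groups in \cite{AF}, and for
saturated bundles over locally compact Hausdorff \'etale groupoids in \cite{DL},
in both cases by constructing a tensor product bundle. That bundle is now simply a
corner of an imprimitivity Fell bundle.

\begin{corollary}
Equivalence is an equivalence relation on the class of all Fell bundles over open
topological groupoids.
\end{corollary}

\begin{proof}
The bundle $\cB$ is a self-equivalence, and passing to the conjugate bundle gives
symmetry. So let $\cM$ over $X$ be an $(\cA,\cB)$-equivalence and $\cN$ over $Y$ a
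$(\cC,\cB)$-equivalence. By Remark~\ref{rmk:MW}, the restrictions of
$\KK((\cM\sqcup\cN)_\cB)$ to the clopen sets of units $X/\cH$ and $Y/\cH$ are
$\cA$ and $\cC$. The underlying groupoid is open, and both sets meet all of its
orbits. Hence the space $Z$ of arrows from $Y/\cH$ to $X/\cH$ is a groupoid
equivalence. With the inner products $ST^*$ and $S^*T$, the part of the bundle
over $Z$ is a left Hilbert $\cA$-bundle and a right Hilbert $\cC$-bundle
satisfying \eqref{eq:compatible}.

For $m,m'\in M(x)$ and $n,n'\in N(y)$ with $y\in Y\sigma(x)$, we have
\[
 \kb mn\,\kb{m'}{n'}^*=\kb{m\ip n{n'}}{m'}.
\]
Since $\cN$ is full, the elements $\ip n{n'}$ span a dense subspace of
$B(\sigma(x))$ as $y$ varies. The displayed operators therefore span a dense
subspace of $K(x,x)$, which proves fullness on the left. Exchanging $\cM$ and
$\cN$ gives fullness on the right.
\end{proof}

\appendix

\section{Upper semicontinuous Banach bundles}

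Here $Z$ is an arbitrary topological space. Part (3) of the first lemma is a
version of \cite[Lemma B.1]{Duw} that does not use sections.

\begin{lemma}\label{lem:nets}
Let $(a_i)$ and $(c_i)$ be nets in a Banach bundle $p\colon A\to Z$ with
$p(a_i)=p(c_i)$.
\begin{enumerate}
\item If $a_i\to a$, $c_i\to c$ and $p(a)=p(c)$, then
$\limsup\norm{a_i-c_i}\le\norm{a-c}$.
\item If $c_i\to a$ and $\norm{a_i-c_i}\to0$, then $a_i\to a$.
\item Let $p(a_i)\to p(a)$. Suppose that, for every $\epsilon>0$, each subnet has
a further subnet $(a_j)$ for which there is a net $d_j\to d$ with $p(d_j)=p(a_j)$,
$p(d)=p(a)$, $\norm{a_j-d_j}<\epsilon$ and $\norm{a-d}<\epsilon$. Then $a_i\to a$.
\item A continuous fibrewise linear isometry $\Omega$ between Banach bundles over
$Z$ is a homeomorphism onto its image.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are immediate from the axioms. For (3), it suffices to show that
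each subnet has a subnet converging to $a$. By Fell's criterion we may thus assume
that there are $c_i\to a$ with $p(c_i)=p(a_i)$. If $\norm{a_i-c_i}\ge2\epsilon$
along some subnet, then the hypothesis and (1) give a further subnet with
$\limsup\norm{a_j-c_j}\le\epsilon+\norm{d-a}<2\epsilon$, which is absurd. So (2)
applies. For (4), let $\Omega(a_i)\to\Omega(a)$ and choose $c_i\to a$ in the same
way. Then $\norm{a_i-c_i}=\norm{\Omega(a_i)-\Omega(c_i)}\to0$ by (1), and (2)
applies again.
\end{proof}

\begin{definition}\label{def:spanning}
Let $A=\bigsqcup_{z\in Z}A(z)$ be a disjoint union of Banach spaces. A
\emph{spanning family} $(E,\pi,\theta)$ consists of a topological space $E$, a
continuous open surjection $\pi\colon E\to Z$, and a map $\theta\colon E\to A$
such that $\theta(\pi\inv(z))$ spans a dense subspace of $A(z)$ for each $z$. If
$A$ is a Banach bundle, we call the family \emph{continuous} when $\theta$ is.
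\end{definition}

A set of sections is the case where $E$ is a disjoint union of copies of $Z$.
Spanning families can be pulled back along any continuous map into $Z$. They can
also be linearized. Let $E^{(N)}$ be the $N$-fold fibre product over $Z$, and let
$\hat E$ be the topological disjoint union of one copy of $E^{(N)}$ for each
$N\ge1$ and each $\lambda\in\CC^N$. On that copy, put
$\hat\theta(e_1,\dots,e_N)=\sum_i\lambda_i\theta(e_i)$. The projection
$\hat\pi\colon\hat E\to Z$ is open, because it maps
$(O_1\times\dots\times O_N)\cap E^{(N)}$ onto $\bigcap_i\pi(O_i)$. Concatenating
tuples and rescaling $\lambda$ define continuous fibrewise operations on $\hat E$,
which $\hat\theta$ turns into addition and multiplication by a scalar. The image
of $\hat\theta$ is dense in each fibre.

\begin{lemma}[{cf.\ \cite[Proposition A.7]{DL}}]\label{lem:cts}
Let $A_0,\dots,A_d$ be Banach bundles over $Z$, and let $(E_k,\pi_k,\theta_k)$ be
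a continuous spanning family of $A_k$ for $1\le k\le d$. Let
$F\colon A_1\times_Z\dots\times_ZA_d\to A_0$ be a map over $Z$ that is linear or
conjugate-linear in each variable, with
$\norm{F(a_1,\dots,a_d)}\le\prod_k\norm{a_k}$. If
$F\circ(\theta_1\times\dots\times\theta_d)$ is continuous, then so is $F$.
\end{lemma}

\begin{proof}
The hypothesis passes to the linearized families. Let $(a_{k,i})_k\to(a_k)_k$ over
$z_i\to z$, and let $0<\delta<1$. Choose $e_k\in\hat E_k$ over $z$ with
$\norm{a_k-\hat\theta_k(e_k)}<\delta$. By Fell's criterion, every subnet has a
further subnet with lifts $e_{k,j}\to e_k$ of $(z_j)$. By
Lemma~\ref{lem:nets}(1), we may assume that
$\norm{a_{k,j}-\hat\theta_k(e_{k,j})}<\delta$ and $\norm{a_{k,j}}<\norm{a_k}+1$.
Replacing $a_{k,j}$ by $\hat\theta_k(e_{k,j})$ and $a_k$ by $\hat\theta_k(e_k)$
changes the values of $F$ by at most $d\delta(2+\max_k\norm{a_k})^{d-1}$, and the
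new values converge. Apply Lemma~\ref{lem:nets}(3).
\end{proof}

The last lemma extends the construction of Fell and Hofmann
(\cite[II.13.18]{FD}, \cite[Proposition 2.4]{BE}) from sections to spanning
families.

\begin{lemma}\label{lem:topology}
Let $(E,\pi,\theta)$ be a spanning family of $p\colon A=\bigsqcup_zA(z)\to Z$ such
that $\norm{\hat\theta(\,\cdot\,)}$ is upper semicontinuous on $\hat E$. Then $A$
has a unique topology that makes it a Banach bundle and makes $\theta$ continuous.
\end{lemma}

\begin{proof}
Uniqueness is Lemma~\ref{lem:cts} for the identity map. For existence, we work
with the linearized family and drop the hats. For open $O\subseteq E$ and
$\epsilon>0$, put
\[
 W(O,\epsilon)=\{a\in A:\norm{a-\theta(e)}<\epsilon
 \text{ for some $e\in O$ with }\pi(e)=p(a)\}.
\]

\emph{Claim.} Let $a\in W(O,\epsilon)$. For all sufficiently small $\delta>0$,
every $e'$ over $p(a)$ with $\norm{a-\theta(e')}<\delta$ has an open neighbourhood
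$O'$ with $W(O',\delta)\subseteq W(O,\epsilon)$.

To see this, pick $e\in O$ over $p(a)$ with $\norm{a-\theta(e)}<\epsilon$, and let
$2\delta\le\epsilon-\norm{a-\theta(e)}$. Then
$\norm{\theta(e')-\theta(e)}<\epsilon-\delta$. By upper semicontinuity, there are
open sets $O_1\ni e'$ and $O_2\ni e$, with $O_2\subseteq O$, such that
$\norm{\theta(f_1)-\theta(f_2)}<\epsilon-\delta$ whenever $f_k\in O_k$ and
$\pi(f_1)=\pi(f_2)$. The set $O'=O_1\cap\pi\inv(\pi(O_2))$ is open because $\pi$
is open, and it has the required property.

The sets $W(O,\epsilon)$ cover $A$. By the claim and density, they are a base for
a topology, and the claim with $a=\theta(e')$ shows that $\theta$ is continuous.
Since $p(W(O,\epsilon))=\pi(O)$ and $p\inv(V)=W(\pi\inv(V),1)$, the map $p$ is
open and continuous. We check the remaining axioms. In the last three, $W$ denotes
a basic open set, and $\delta$ is given by the claim for the point in question.

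\emph{Norm.} If $\norm a+2\eta<c$ with $\eta>0$, then
$W(\{e:\norm{\theta(e)}<c-\eta\},\eta)$ is a neighbourhood of $a$ on which the
norm is less than $c$.

\emph{Addition.} Let $a_1+a_2\in W$. Choose $e_k$ with
$\norm{a_k-\theta(e_k)}<\delta/2$, take $O'$ for $e'=e_1+e_2$, and take open sets
$O_k\ni e_k$ whose fibrewise sum lies in $O'$. Then the fibrewise sum of the
neighbourhoods $W(O_k,\delta/2)$ of $a_k$ lies in $W(O',\delta)\subseteq W$.

\emph{Scalars.} Let $\lambda a\in W$ and $\eta=\delta/(1+|\lambda|)$. Choose $e$
with $\norm{a-\theta(e)}<\eta$, and take $O'$ for $e'=\lambda e$. Then
$\lambda W(\{f:\lambda f\in O'\},\eta)\subseteq W$.

\emph{Zero.} Let $0_z\in W$. Choose $e$ over $z$ and take $O'$ for $e'=0e$. The
set $V=\pi(\{f:0f\in O'\})$ is an open neighbourhood of $z$, and $W$ contains
every $a$ with $p(a)\in V$ and $\norm a<\delta$.
\end{proof}

\end{document}
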